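# Optimal Excess Risk Bounds for Active $p$-Norm Linear Regression

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $p$-norm linear regression, $p\in(1,\infty)$, when the learner knows the input distribution and chooses where to observe labels. We assume only that the risk is finite. For $p\in[2,\infty)$, we show that $O(S_p\log(1/\delta)/\varepsilon^{p-1})$ labels give a $(1+\varepsilon)$-optimal predictor with probability $1-\delta$, where $S_p$ is the total sensitivity of the inputs. For every input distribution and all small enough $\varepsilon$, this is optimal up to a constant depending only on $p$. For $p\in(1,2)$, we show that $O(d\log(1/\delta)/\varepsilon)$ labels suffice, and that every input distribution requires $\Omega(d/\varepsilon)$. These results determine the query complexity of active $\ell_p$ regression up to constant factors, which was previously known only for $p=2$. For $p>2$, they also improve on the known upper bound by factors as large as $d^{p/2-1}$.

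## 1 Introduction

How many labels does it take to predict almost as well as the best linear function? Given an input $X\in\mathbb R^d$ and an output $Y\in\mathbb R$ with joint law $P$, we measure the quality of $w\in\mathbb R^d$ by the risk
$$R_p(w):=\mathrm E|\langle w,X\rangle-Y|^p,\qquad p\in(1,\infty).$$
We write $w_p^*$ for its minimizer and $R_p^*$ for its minimum.

For i.i.d. data, El Hanchi and Erdogdu [EE23] bounded the excess risk of empirical risk minimization (ERM) by a multiple of its asymptotic rate, plus a lower order term. Their bounds need mixed moments of the residual and the covariates. Both the lower order term and the required sample size involve norm equivalence constants that can be arbitrarily large. Some such dependence is unavoidable with i.i.d. data, since the sample may miss rare inputs altogether.

In this paper, we ask what remains of these constants when the learner chooses its inputs. A *procedure* knows the law $P_X$ of $X$. It may query any $x$, and it then receives a fresh draw from $P_{Y\mid X=x}$. It is *non-adaptive* if it chooses all its queries before seeing any label. The *label complexity* $N_p(P_X,\varepsilon,\delta)$ is the least $n$ for which some procedure, making at most $n$ queries, returns $\hat w$ with
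$$\mathrm P\big(R_p(\hat w)-R_p^*\le\varepsilon R_p^*\big)\ge1-\delta \tag{1}$$
for every conditional law satisfying $\mathrm E|Y|^p<\infty$. As in [Mou22, EME24], the input distribution is fixed and the labels are worst case.

This model contains *active $\ell_p$ regression*, where one minimizes $\|Aw-b\|_p$ while reading few entries of $b$: take $(X,Y)$ to be a uniformly random row of $(A,b)$.

For $p=2$, Chen and Price [CP19] showed that the label complexity is of order $d/\varepsilon$. For other $p$, worst-case bounds are known up to logarithmic factors [CD21, MMWY22, WY23a]. These results are proved by minimizing a weighted empirical risk, on a sample that preserves the $L^p$ norm of every linear function. That requirement creates two obstacles. Independent sampling needs order $d\log d$ points to meet it, by coupon collecting. For $p>2$, Lewis weight sampling uses about $d^{p/2}$ points, even for simple input distributions.

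We avoid the requirement. Our main idea is to replace most of the mass of $P$ by a small labelled sample, while keeping a fixed fraction of $P$ itself. We show that this halves, in expectation, the importance of the unlabelled part. Repeating the step gives a chain of regression problems with geometrically decreasing label costs. We solve the last one by ERM, and then move back up the chain by stochastic mirror descent. The analysis never uses uniform convergence.

The two ranges $p\ge2$ and $p<2$ share this argument but need different sampling weights. Section 2 states the results and Section 3 proves the upper bounds. The remaining proofs are in the appendices.

**Notation.** We assume that $\mathrm E|X|^p$ and $\mathrm E|Y|^p$ are finite and, without loss of generality, that the support of $X$ spans $\mathbb R^d$. Here $|\cdot|$ is the Euclidean norm. We set $p':=p/(p-1)$, $q:=\max\{p,2\}$, and $\varphi(t):=|t|^{p-1}\operatorname{sgn}(t)$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $p$ and may change between occurrences.

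## 2 Main results

Section 2.1 defines the quantities in our bounds, Section 2.2 recalls earlier results, and Section 2.3 contains our theorems.

### 2.1 Sensitivities and Lewis weights

Let $\mu$ be a finite measure on $\mathbb R^d\times\mathbb R$, with finite $p$-th moments, whose inputs span $\mathbb R^d$. Define
$$\|w\|_\mu^p:=\int|\langle w,x\rangle|^p\,d\mu,\qquad \|g\|_{\mu,*}:=\sup_{\|w\|_\mu\le1}\langle g,w\rangle,\qquad R_\mu(w):=\int|\langle w,x\rangle-y|^p\,d\mu.$$
The *total sensitivity* [LS10] of $P_X$ is
$$S_p:=\mathrm E\|X\|_{P,*}^p=\mathrm E\Big[\sup_{w\ne0}\frac{|\langle w,X\rangle|^p}{\|w\|_P^p}\Big]\ge 1.$$
We have $S_2=d$. For $p>2$, the order of $S_p$ ranges from $d$ to $d^{p/2}$ [WY23b].

For $p<2$ we use Lewis weights. The following facts are known [Lew78, CPe15], and we include a proof in Appendix A.

**Lemma 1.** *Let $p\in(1,2)$. There is a unique positive definite matrix $M_\mu$ such that*
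$$M_\mu=\int_{x\neq0}(x^TM_\mu^{-1}x)^{p/2-1}xx^T\,d\mu.$$
*It satisfies $\int(x^TM_\mu^{-1}x)^{p/2}d\mu=d$ and $\|x\|_{\mu,*}^2\le x^TM_\mu^{-1}x$. If $\mu'\ge\alpha\mu$, then $M_{\mu'}\succeq\alpha^{2/p}M_\mu$.*

Our sampling weights and their total mass are
$$\lambda_\mu(x):=\begin{cases}\|x\|_{\mu,*}^p&p\ge2,\\ (x^TM_\mu^{-1}x)^{p/2}&p<2,\end{cases}\qquad D:=\mathrm E\lambda_P(X)=\begin{cases}S_p&p\ge2,\\ d&p<2.\end{cases}$$
In both cases, $\lambda_\mu$ depends only on the input marginal of $\mu$, and
$$|\langle w,x\rangle|^p\le\lambda_\mu(x)\,\|w\|_\mu^p. \tag{2}$$

### 2.2 Background

The next two statements concern active $\ell_p$ regression with a fixed, small failure probability.

**Theorem 1** (Chen and Price [CP19]). *For $p=2$, $O(d/\varepsilon)$ queries suffice, and $\Omega(d/\varepsilon)$ are necessary in the worst case.*

The upper bound uses a randomized version of the barrier method of Batson, Spielman and Srivastava [BSS12], which is specific to quadratic forms.

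**Theorem 2** (Musco, Musco, Woodruff and Yasuda [MMWY22]; Woodruff and Yasuda [WY23a]). *For $p\in(1,2)$, $O(d\varepsilon^{-1}(\log d)^2\log(d/\varepsilon))$ queries suffice, and $\Omega(d/\varepsilon)$ are necessary in the worst case. For $p>2$, $d^{p/2}/\varepsilon^{p-1}$ queries suffice up to logarithmic factors, and $\Omega(d^{p/2}/\varepsilon^{p-1})$ are necessary in the worst case.*

Less is known for individual input distributions. For univariate polynomials on an interval, a number of labels nearly linear in $d$ suffices [MMMWZ23]. For general inputs and $p>2$, sensitivity sampling preserves norms with $\tilde O(S_p^{2-2/p}/\varepsilon^2)$ points [WY23b].

Recent work removes the logarithmic factors from the related problem of discretizing the $L^p$ norm on a known subspace. It gives $O(d/\varepsilon^2)$ points for $1\le p<2$ [RR26, DK26a], and $O_\varepsilon(d^{p/2})$ points for $p>2$ [PT26, DK26b]. Our bounds can be much smaller than these, and our proofs do not use them.

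### 2.3 Results

We begin with $p\ge2$.

**Theorem 3.** *Let $p\in[2,\infty)$ and $\delta\in(0,1)$. If $n\ge CS_p\log(2/\delta)$, then there is a non-adaptive procedure making at most $n$ queries such that, for every conditional law of $Y$, with probability at least $1-\delta$,*
$$R_p(\hat w)-R_p^*\le\Big(\frac{CS_p\log(2/\delta)}{n}\Big)^{1/(p-1)}R_p^*.$$

There is no lower order term, and the sample size condition says only that the relative error is at most one. At $p=2$, we recover the upper bound of Theorem 1 without spectral sparsification.

As an example, let $X=(1,U,\dots,U^{d-1})$ and let $p$ be even. The functions $\langle w,X\rangle^{p/2}$ lie in a subspace of $L^2$ of dimension at most $pd/2$, so $S_p\le pd/2$. Polynomial regression therefore needs only $O(d/\varepsilon^{p-1})$ labels, whatever the law of $U$.

For $p<2$, the bound does not depend on the input distribution.

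**Theorem 4.** *Let $p\in(1,2)$ and $\delta\in(0,1)$. If $n\ge Cd\log(2/\delta)$, then there is a non-adaptive procedure making at most $n$ queries such that, for every conditional law of $Y$, with probability at least $1-\delta$,*
$$R_p(\hat w)-R_p^*\le\frac{Cd\log(2/\delta)}{n}\,R_p^*.$$

No negative moment of the residual is needed, and the risk need not have a Hessian. Taking deterministic labels shows that $O(d)$ point values of any $f\in L^p$ give a near-best approximation from any given $d$-dimensional subspace. For $p=2$, this is due to [CP19, DC22].

Our last result gives lower bounds. The first two hold for each input distribution separately, and apply to adaptive procedures.

**Theorem 5.** *Let $\delta\in(0,1/8]$.*

1. *Let $p\ge2$ and $k:=\min\{5^d,|\operatorname{supp}P_X|\}$. If $\varepsilon^{p-1}\le cS_p/k$, then*
$$N_p(P_X,\varepsilon,\delta)\ge cS_p\log(1/\delta)/\varepsilon^{p-1}.$$
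2. *Let $p<2$. If $\varepsilon\le c$, then $N_p(P_X,\varepsilon,\delta)\ge cd/\varepsilon$.*
3. *Let $p<2$ and $\varepsilon\le c$, and let $P_X$ be uniform on the standard basis. Then every non-adaptive procedure satisfying (1) needs at least $cd\log(1/\delta)/\varepsilon$ queries.*

Thus, for every $P_X$ and all small enough $\varepsilon$, up to constants depending only on $p$,
$$N_p(P_X,\varepsilon,\delta)\asymp\frac{S_p\log(1/\delta)}{\varepsilon^{p-1}}\quad(p\ge2),\qquad N_p(P_X,\varepsilon,1/8)\asymp\frac d\varepsilon\quad(p<2).$$
For deterministic labels, Theorems 3 and 4 match the lower bounds of Theorem 2. Part 1 also applies to i.i.d. data, since a procedure may draw its queries from $P_X$. For $p>2$, no estimator therefore has excess risk $O(R_p^*/n)$ uniformly over the labels. So the $1/n$ rate of [EE23] must depend on further features of the noise.

We note three limitations.

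- For $p>2$, we do not determine the label complexity of an individual $P_X$ outside the range of $\varepsilon$ in part 1.
- For $p<2$, we do not determine the best dependence on $\delta$ for adaptive procedures.
- Our procedure solves convex programs in $d$ variables and, for $p<2$, computes Lewis weights. We treat these computations as exact.

## 3 Proofs

### 3.1 Proof of Theorems 3 and 4

Call $\mu$ *partially labelled* if $\mu=aP+\nu$, where $a>0$ and $\nu$ is a known, finitely supported measure on labelled points. The *unlabelled mass* of $\mu$ is
$$\kappa(\mu):=a\,\mathrm E\lambda_\mu(X),$$
so that $\kappa(P)=D$.

For $K\ge1$, draw a Poisson process $(x_i)$ with intensity $Ka\lambda_\mu\,dP_X$, query its labels $(y_i)$, and set
$$\hat\mu:=\nu+\sum_i\frac{\delta_{(x_i,y_i)}}{K\lambda_\mu(x_i)}.$$
We call $\hat\mu$ a *$K$-sample* of $\mu$. It costs $K\kappa(\mu)$ queries in expectation. We have $\mathrm E\int f\,d\hat\mu=\int f\,d\mu$ for integrable $f$ vanishing on $\{x=0\}$, and $\mathrm E\int f\,d\hat\mu\le\int f\,d\mu$ for all $f\ge0$.

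The choice of weights enters through (2) and the next two lemmas, which we prove in Sections 3.2 and 3.3. The first controls the error in one gradient.

**Lemma 2.** *If $\hat\mu$ is a $K$-sample of $\mu$, then for every $\xi\in L^{p'}(\mu)$,*
$$\Big(\mathrm E\Big\|\int\xi x\,d(\hat\mu-\mu)\Big\|_{\mu,*}^{p'}\Big)^{1/p'}\le CK^{-1/q}\|\xi\|_{L^{p'}(\mu)}.$$

The second shows that sampling reduces the unlabelled mass.

**Lemma 3.** *Let $\alpha:=8^{1-q}$. There is $K_0\ge1$, depending only on $p$, such that if $\hat\mu$ is a $K_0$-sample of $\mu$, then $\mu':=\alpha\mu+(1-\alpha)\hat\mu$ satisfies $\mathrm E\kappa(\mu')\le\kappa(\mu)/2$.*

We also need a variant of the scalar inequalities of [AKPS19] that were used in [EE23]. Its proof is in Appendix A.

**Lemma 4.** *There is $c_0>0$, depending only on $p$, with the following property. For $\varepsilon\in(0,1]$, put $\rho:=\varepsilon^{q-1}$ and $m:=c_0\varepsilon^{(q-p)/2}$. Then for all $s,t\in\mathbb R$,*
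$$|s+t|^p-|s|^p-p\varphi(s)t\ge m|t|^p-\rho|s|^p.$$

Let $u$ minimize $R_\mu$, and write $R_\mu^*:=R_\mu(u)$ and $e_\mu(w):=R_\mu(w)-R_\mu^*$. Integrating Lemma 4 and using $\nabla R_\mu(u)=0$ gives
$$m\|w-u\|_\mu^p\le e_\mu(w)+\rho R_\mu^*. \tag{3}$$

The rest of the proof has four steps.

**Step 1: improving a given predictor.** We use stochastic mirror descent [NY83] with a $p$-th power potential, as in [VYBVE22]. Importance-sampled gradients were used for regression in [YCRM16, DLS18]. Since the potential and the risk have the same homogeneity, the step size does not depend on the unknown $R_\mu^*$.

**Proposition 1.** *For each $\beta\in(0,1)$ there are $\varepsilon_\beta\in(0,1]$ and $C_\beta$, depending only on $p$ and $\beta$, such that the following holds. Given a partially labelled $\mu$, a point $w_0$, and $\varepsilon\in(0,\varepsilon_\beta]$, one can compute from $T:=\lceil\varepsilon^{1-q}\rceil$ independent $1$-samples of $\mu$ a point $\bar w$ with*
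$$\mathrm E\,e_\mu(\bar w)\le\beta\,e_\mu(w_0)+C_\beta\,\varepsilon R_\mu^*.$$

*Proof.* Take $m$ and $\rho$ from Lemma 4. Set $\gamma:=mH\varepsilon^{p-1}$, where $H$ is chosen below. Define
$$\Psi(w):=\|w-w_0\|_\mu^p,\qquad B(v,w):=\Psi(v)-\Psi(w)-\langle\nabla\Psi(w),v-w\rangle.$$
Given the samples $\hat\mu_0,\dots,\hat\mu_{T-1}$, let
$$g_k:=\nabla R_{\hat\mu_k}(w_k),\qquad w_{k+1}:=\operatorname*{argmin}_w\Big\{\gamma\sum_{i\le k}\langle g_i,w\rangle+\Psi(w)\Big\},\qquad\bar w:=\frac1T\sum_{k<T}w_k.$$

Conditionally on the past, $g_k$ has mean $\nabla R_\mu(w_k)$. Hölder's inequality and Lemma 2, applied with $\xi=p\varphi(\langle w_k,x\rangle-y)$, give
$$\mathrm E\|g_k\|_{\mu,*}^{p'}\le C_1\,\mathrm ER_\mu(w_k). \tag{4}$$
These expectations are finite by induction, because $p\|w_k-w_0\|_\mu^{p-1}=\gamma\|\sum_{i<k}g_i\|_{\mu,*}$.

Since $\nabla\Psi(w_{k+1})=\nabla\Psi(w_k)-\gamma g_k$, we have the identity
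$$\gamma\langle g_k,w_k-u\rangle=B(u,w_k)-B(u,w_{k+1})+\gamma\langle g_k,w_k-w_{k+1}\rangle-B(w_{k+1},w_k).$$
Lemma 4 gives $B(w_{k+1},w_k)\ge m\|w_{k+1}-w_k\|_\mu^p-\rho\Psi(w_k)$. By Young's inequality, the last two terms of the identity therefore sum to at most
$$m^{1-p'}\gamma^{p'}\|g_k\|_{\mu,*}^{p'}+\rho\Psi(w_k)=\gamma H^{1/(p-1)}\varepsilon\,\|g_k\|_{\mu,*}^{p'}+\rho\Psi(w_k).$$

Write $e_0:=e_\mu(w_0)$ and $\bar e:=T^{-1}\sum_{k<T}\mathrm Ee_\mu(w_k)$. By (3),
$$B(u,w_0)=\Psi(u)\le\frac{e_0+\rho R_\mu^*}{m},\qquad\Psi(w_k)\le\frac{2^{p-1}}{m}\big(e_0+e_\mu(w_k)+2\rho R_\mu^*\big).$$
Put $b:=\rho/(\gamma m)=1/(c_0^2H)$, and note that $1/(\gamma mT)\le b$. Sum the identity over $k$, take expectations, and divide by $\gamma T$. Convexity of $R_\mu$ and (4) yield
$$\bar e\le b(e_0+\rho R_\mu^*)+C_1H^{1/(p-1)}\varepsilon\,(R_\mu^*+\bar e)+2^{p-1}b\,(e_0+\bar e+2\rho R_\mu^*).$$

Choose $H$ so that $2^pb=\beta/2$. Then choose $\varepsilon_\beta\le 1$ so that $C_1H^{1/(p-1)}\varepsilon_\beta\le1/4$. On the right side, $\bar e$ now has coefficient at most $1/2$, and $e_0$ has coefficient at most $\beta/2$. The claim follows, since $\rho\le\varepsilon$ and $\mathrm Ee_\mu(\bar w)\le\bar e$. ∎

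**Step 2: reaching a constant factor.** Iterating Proposition 1 on $P$ costs order $D$ queries per round, and the number of rounds depends on the starting point. We instead run it along a chain of measures. The scheme is inspired by recursive preconditioning [KMP10] and iterative row sampling [LMP13], but our samples need not preserve norms.

**Proposition 2.** *There is a non-adaptive procedure that makes at most $CD$ queries in expectation and returns $v_0$ with $\mathrm ER_p(v_0)\le CR_p^*$.*

*Proof.* Set $\mu_0:=P$ and $\mu_{j+1}:=\alpha\mu_j+(1-\alpha)\hat\mu_j$, where $\hat\mu_j$ is a $K_0$-sample of $\mu_j$. By Lemma 3 and the definition of a sample,
$$\mathrm E\kappa(\mu_j)\le2^{-j}D,\qquad\mathrm ER_{\mu_j}(w_p^*)\le R_p^*\qquad\text{for all }j\ge0. \tag{5}$$
The procedure builds the chain up to $J:=\min\{j:\kappa(\mu_j)\le1/2\}$, which is almost surely finite by (5).

Let $\nu$ be the labelled part of $\mu_J$. Integrating (2) over the unlabelled part shows that $\|w\|_{\mu_J}^p\le2\|w\|_\nu^p$ for all $w$. Let $v_J$ minimize $R_\nu$. Then
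$$\|v_J-w_p^*\|_\nu\le R_\nu(v_J)^{1/p}+R_\nu(w_p^*)^{1/p}\le2R_{\mu_J}(w_p^*)^{1/p}.$$
The triangle inequality now gives $R_{\mu_J}(v_J)\le5^pR_{\mu_J}(w_p^*)$.

For $j=J-1,\dots,0$, obtain $v_j$ by applying Proposition 1 to $\mu_j$ with fresh samples, starting point $v_{j+1}$, $\beta=\alpha/2$, and $\varepsilon=\varepsilon_\beta$. Let $r_j$ be the expectation of $R_{\mu_j}(v_j)$ conditionally on the chain. Since $\mu_j\le\mu_{j+1}/\alpha$, we have $R_{\mu_j}\le R_{\mu_{j+1}}/\alpha$ everywhere. Hence
$$r_j\le\tfrac12r_{j+1}+CR_{\mu_j}(w_p^*),\qquad\text{and so}\qquad r_0\le C\sum_{j\ge0}2^{-j}R_{\mu_j}(w_p^*).$$
By (5), $\mathrm ER_p(v_0)\le CR_p^*$. The expected number of queries is at most $C\sum_j\mathrm E\kappa(\mu_j)\le CD$.

Finally, $J$ and all the sampling intensities depend only on the input marginals of the $\mu_j$. All query points can therefore be drawn before any label is seen. ∎

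**Step 3: reaching accuracy $\varepsilon$.** We use restarts, as in [JN14]. Starting from $v_0$, apply Proposition 1 repeatedly to $P$, with $\beta=1/4$ and accuracy $2^{-j}\varepsilon_{1/4}$ in round $j$. The expected excess risks $a_j$ satisfy
$$a_0\le CR_p^*,\qquad a_j\le a_{j-1}/4+C2^{-j}R_p^*,$$
so $a_j\le C2^{-j}R_p^*$. The first $j$ rounds cost at most $CD2^{j(q-1)}$ queries in expectation. Thus, for each $\varepsilon\in(0,1]$, there is a non-adaptive procedure whose output $v$ satisfies
$$\mathrm E\,e_P(v)\le\varepsilon R_p^*,\qquad\mathrm E[\text{number of queries}]\le CD\varepsilon^{1-q}. \tag{6}$$

**Step 4: reaching confidence $1-\delta$.** Let $L$ be odd, and run (6) independently $L$ times. If a run would exceed four times the query bound in (6), cancel it and use $0$ as its output. Call the outputs $z_1,\dots,z_L$, and let $e_i:=e_P(z_i)$. By Markov's inequality, each run has $e_i\le4\varepsilon R_p^*$ with probability at least $1/2$. Hence $e_*:=\min_ie_i\le4\varepsilon R_p^*$, except with probability $2^{-L}$.

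We select among the outputs by a median-of-means tournament [LM20]. Draw fresh $K$-samples $\hat P_1,\dots,\hat P_L$ of $P$, with $K:=K_1\varepsilon^{1-q}$. For fixed $w$, let
$$Z_l(w):=R_{\hat P_l}(w)-R_{\hat P_l}(w_p^*)-e_P(w)=\Big\langle\int\xi x\,d(\hat P_l-P),\;w-w_p^*\Big\rangle,$$
where $\xi:=p\int_0^1\varphi(\langle w_p^*+t(w-w_p^*),x\rangle-y)\,dt$. The risk is at most $R_p(w)$ along this segment, so $\|\xi\|_{L^{p'}(P)}\le pR_p(w)^{1/p'}$.

Put $A(w):=e_P(w)+\varepsilon R_p^*$. Then $R_p(w)\le A(w)/\varepsilon$, and $\|w-w_p^*\|_P^p\le A(w)/m$ by (3). Since $1/p'+(q-p)/(2p)=(q-1)/q$, Lemma 2 gives
$$\mathrm E|Z_l(w)|\le CK^{-1/q}\varepsilon^{-(q-1)/q}A(w)\le A(w)/32$$
for a large enough constant $K_1\ge 1$. Thus $|Z_l(w)|>A(w)/2$ has probability at most $1/16$.

Condition on the $z_i$, and apply Hoeffding's inequality and a union bound. Except with probability $Le^{-L/15}$, each $z_i$ has $|Z_l(z_i)|>A(z_i)/2$ for fewer than $L/4$ indices $l$. On this event, the medians
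$$\Delta_{ij}:=\operatorname{med}_l\big\{R_{\hat P_l}(z_i)-R_{\hat P_l}(z_j)\big\}$$
satisfy, for all $i$ and $j$,
$$|\Delta_{ij}-(e_i-e_j)|\le(e_i+e_j)/2+\varepsilon R_p^*.$$

Return the candidate $\hat w=z_i$ that minimizes $\max_j\Delta_{ij}$. For the best candidate, this maximum is at most $e_*+\varepsilon R_p^*$. Comparing $\hat w$ with the best candidate gives
$$\tfrac12e_P(\hat w)-\tfrac32e_*-\varepsilon R_p^*\le e_*+\varepsilon R_p^*,$$
so $e_P(\hat w)\le5e_*+4\varepsilon R_p^*\le24\varepsilon R_p^*$.

The tournament uses a Poisson number of queries, with mean $LKD\ge L$. We cancel it if this number exceeds twice its mean, which has probability at most $e^{-L/3}$. A choice of $L\le C\log(2/\delta)$ makes the total failure probability at most $\delta$. The procedure never makes more than $CD\log(2/\delta)\varepsilon^{1-q}$ queries. Choosing $\varepsilon$ so that this quantity equals $n$ proves both theorems. ∎

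### 3.2 Proof of Lemmas 2 and 3 for $p\in[2,\infty)$

We use the Poisson forms of the von Bahr–Esseen and Rosenthal inequalities; see [MR14]. If $(z_i)$ is a Poisson process with finite intensity $\Lambda$, and $Z=\sum_if(z_i)-\int f\,d\Lambda$, then
$$\mathrm E|Z|^r\le C_r\begin{cases}\int|f|^r\,d\Lambda&1<r\le2,\\[2pt] \big(\int f^2\,d\Lambda\big)^{r/2}+\int|f|^r\,d\Lambda&r>2.\end{cases} \tag{7}$$

For $x\ne0$, let $u_x$ be the unique maximizer of $\langle w,x\rangle$ over $\|w\|_\mu\le1$. It depends continuously on $x$. Define $h_x(x'):=\|x\|_{\mu,*}\,\varphi(\langle u_x,x'\rangle)$. The first order condition for $u_x$ gives
$$x=\int h_x(x')\,x'\,d\mu(x',y'),\qquad\|h_x\|_{L^{p'}(\mu)}=\|x\|_{\mu,*}. \tag{8}$$

*Proof of Lemma 2.* Let $G:=\int\xi x\,d(\hat\mu-\mu)$ and
$$Z(x'):=\int\xi(x,y)\,h_x(x')\,d(\hat\mu-\mu)(x,y),$$
with $h_0:=0$. By (8) and Fubini's theorem, $G=\int Z(x')x'\,d\mu$. Hölder's inequality then gives $\|G\|_{\mu,*}\le\|Z\|_{L^{p'}(\mu)}$. Apply (7) with $r=p'\le2$ to $Z(x')$, and integrate over $x'$:
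$$\mathrm E\|G\|_{\mu,*}^{p'}\le C\int_{x\ne0}|\xi|^{p'}\|x\|_{\mu,*}^{p'}\big(K\lambda_\mu(x)\big)^{1-p'}d\mu\le CK^{1-p'}\int|\xi|^{p'}d\mu.$$
The last step uses $\lambda_\mu(x)^{p'-1}=\|x\|_{\mu,*}^{p'}$. Since $(1-p')/p'=-1/p$, this is the claim. ∎

*Proof of Lemma 3.* Fix $x\ne0$, and let $G:=\int h_x(x')x'\,d(\hat\mu-\mu)$. By (8),
$$x=\int h_x(x')\,x'\,d\mu'-(1-\alpha)G.$$
Since $\mu'\ge\alpha\mu$, we have $\|\cdot\|_{\mu',*}\le\alpha^{-1/p}\|\cdot\|_{\mu,*}$. Therefore
$$\|x\|_{\mu',*}\le\|h_x\|_{L^{p'}(\mu')}+\alpha^{-1/p}\|G\|_{\mu,*}.$$
The $p'$-th moment of the first term is at most $\|x\|_{\mu,*}^{p'}$. By Lemma 2, the same holds for the second term when $K_0$ is large enough. Hence
$$\mathrm E\|x\|_{\mu',*}^{p'}\le2^{p'}\|x\|_{\mu,*}^{p'}\le4\|x\|_{\mu,*}^{p'}.$$
We bound the remaining power $p-p'\ge0$ using the deterministic comparison of the two dual norms:
$$\alpha\,\mathrm E\lambda_{\mu'}(x)\le4\alpha^{1-(p-p')/p}\lambda_\mu(x)=4\alpha^{1/(p-1)}\lambda_\mu(x)=\lambda_\mu(x)/2.$$
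The unlabelled part of $\mu'$ is $\alpha aP$, so integrating against $aP_X$ finishes the proof. ∎

### 3.3 Proof of Lemmas 2 and 3 for $p\in(1,2)$

After a linear change of variables, we may assume $M_\mu=I$. All integrals below are over $x\neq0$. Writing $\tilde x:=x/|x|$ and $\lambda:=\lambda_\mu$, we have
$$\lambda(x)=|x|^p,\qquad\int\tilde x\tilde x^T\lambda\,d\mu=I. \tag{9}$$

*Proof of Lemma 2.* By (9), $\langle g,w\rangle=\int|x|^{p-1}\langle g,\tilde x\rangle\langle w,x\rangle\,d\mu$. Hölder's inequality then gives
$$\|g\|_{\mu,*}^{p'}\le\int|\langle g,\tilde x\rangle|^{p'}\lambda\,d\mu. \tag{10}$$

Let $G:=\int\xi x\,d(\hat\mu-\mu)$ and $\tilde\xi:=\xi/|x|^{p-1}$, and fix a unit vector $v$. Then $\langle G,v\rangle$ has the form in (7), with $f=\tilde\xi\langle v,\tilde x\rangle/K$ and $d\Lambda\le K\lambda\,d\mu$. Since $p'>2$ and $|\langle v,\tilde x\rangle|\le1$,
$$\mathrm E|\langle G,v\rangle|^{p'}\le CK^{-p'/2}\Big(\int\tilde\xi^2\langle v,\tilde x\rangle^2\lambda\,d\mu\Big)^{p'/2}+CK^{1-p'}\int|\tilde\xi|^{p'}\langle v,\tilde x\rangle^2\lambda\,d\mu.$$
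By (9), $\langle v,\tilde x\rangle^2\lambda\,d\mu$ is a probability measure, so Jensen's inequality applies to the first term. Using $|\tilde\xi|^{p'}\lambda=|\xi|^{p'}$ and $K\ge1$, we obtain
$$\mathrm E|\langle G,v\rangle|^{p'}\le CK^{-p'/2}\int|\xi|^{p'}\langle v,\tilde x\rangle^2\,d\mu.$$
Now take $v=\tilde x'$ and integrate against $\lambda(x')\,d\mu(x',y')$. By (9) and (10),
$$\mathrm E\|G\|_{\mu,*}^{p'}\le CK^{-p'/2}\int|\xi|^{p'}d\mu.\qquad∎$$

*Proof of Lemma 3.* Here $\alpha=1/8$. Let $Q:=M_{\mu'}^{-1/2}$, so that $\lambda_{\mu'}(x)=|Qx|^p$. Lemma 1 gives $Q\preceq8I$.

The function $\Phi(A):=p^{-1}\int|Ax|^p\,d\mu'$ is convex on $d\times d$ matrices. Its gradients at $Q$ and $I$ are
$$\nabla\Phi(Q)=QM_{\mu'}=Q^{-1},\qquad\nabla\Phi(I)=I+W,\qquad W:=(1-\alpha)\int\tilde x\tilde x^T\lambda\,d(\hat\mu-\mu).$$
Monotonicity of the gradient gives $\langle Q^{-1}-I-W,\,Q-I\rangle_F\ge0$. Consequently,
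$$\tfrac18\|Q-I\|_F^2\le\operatorname{Tr}\big(Q^{-1}(Q-I)^2\big)\le\|W\|_F\,\|Q-I\|_F.$$
The variance formula for Poisson sums gives $\mathrm E\|W\|_F^2\le\kappa(\mu)/K_0$. With $K_0=64$, it follows that $\mathrm E\|Q-I\|_F^2\le\kappa(\mu)$.

Since $p<2$,
$$\lambda_{\mu'}(x)\le\lambda(x)\big(1+|(Q-I)\tilde x|\big)^2\le2\lambda(x)+2\lambda(x)|(Q-I)\tilde x|^2.$$
Integrate against $\alpha aP$, and use $aP\le\mu$ and (9) on the last term. This gives
$$\mathrm E\kappa(\mu')\le\alpha\big(2\kappa(\mu)+2\,\mathrm E\|Q-I\|_F^2\big)\le\kappa(\mu)/2.\qquad∎$$

## A Proofs of Lemmas 1 and 4

*Proof of Lemma 1.* The map $A\mapsto(\int|Ax|^pd\mu)^{1/p}$ is a norm on matrices. Hence $p^{-1}\int|Ax|^pd\mu-\log|\det A|$ attains its minimum over invertible $A$. The first order condition says that $M_\mu:=(A^TA)^{-1}$ solves the stated equation.

Suppose that $\mu'\ge\alpha\mu$, and that $M$ and $M'$ solve the equations for $\mu$ and $\mu'$. Let $t>0$ be the largest number with $M'\succeq tM$. Then $x^TM'^{-1}x\le t^{-1}x^TM^{-1}x$. Since $p/2-1<0$, the two equations give $M'\succeq\alpha t^{1-p/2}M$. By maximality, $t\ge\alpha t^{1-p/2}$, that is, $t\ge\alpha^{2/p}$. Taking $\mu'=\mu$ and $\alpha=1$ also proves uniqueness.

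For the remaining claims, assume $M_\mu=I$. Taking traces gives $\int|x|^pd\mu=d$. Moreover,
$$|w|^2=\int_{x\ne0}|x|^{p-2}\langle w,x\rangle^2d\mu\le|w|^{2-p}\|w\|_\mu^p.$$
Thus $|w|\le\|w\|_\mu$, and so $\|x\|_{\mu,*}\le|x|$. ∎

*Proof of Lemma 4.* Assume $t\ne0$. By Taylor's formula,
$$|s+t|^p-|s|^p-p\varphi(s)t=p(p-1)t^2\int_0^1(1-r)|s+rt|^{p-2}dr\ge c\,t^2(|s|+|t|)^{p-2}. \tag{11}$$
For $p<2$, the inequality follows from $|s+rt|\le|s|+|t|$. For $p\ge2$, it follows by homogeneity, since the integral is continuous and positive on $\{|s|+|t|=1\}$.

For $p\ge2$, (11) implies the lemma directly. Now let $p<2$ and take $c_0\le\min\{1,c/2\}$. If $t^2\le\varepsilon s^2$, then $m|t|^p\le\varepsilon|s|^p$, and there is nothing to prove. Otherwise $|s|+|t|\le2|t|/\sqrt\varepsilon$, and the right side of (11) is at least $(c/2)\varepsilon^{1-p/2}|t|^p\ge m|t|^p$. ∎

## B Proof of Theorem 5

Fix a procedure that satisfies (1) with at most $n$ queries.

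### B.1 Proof of part 1

We hide rare large labels in a region where the inputs have nearly the same direction. Rare labels also underlie the worst-case bound of [WY23a].

Write $\|\cdot\|_*:=\|\cdot\|_{P,*}$. There are at most $k$ disjoint measurable sets $A_j$ covering $\operatorname{supp}P_X\setminus\{0\}$, and vectors $u_j$ with $\|u_j\|_P=1$, such that
$$\|x\|_*/2\le\langle u_j,x\rangle\le\|x\|_*\qquad\text{for all }x\in A_j.$$
Indeed, we can use either the individual support points, or the cones determined by a $1/2$-net of the unit sphere of $\|\cdot\|_*$ with at most $5^d$ elements. Put $\sigma_j:=\mathrm E[\|X\|_*^p\mathbf 1_{A_j}(X)]$. Then $\sum_j\sigma_j=S_p$ and $\sigma_j\le2^p$, so $S_p/k\le2^p$.

Let $\tau:=4^p(2\varepsilon)^{p-1}$. The assumption on $\varepsilon$ ensures that $\tau\le\min\{1,S_p/(4k)\}$. The indices with $\sigma_j\ge2\tau$ therefore carry total mass at least $S_p/2$. Fix one such index, and let $b:=\tau^{-1/p}$.

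Define two laws $P^\pm$ as follows. Given $X=x\in A_j$, let $Y=\pm b\|x\|_*$ with probability $\tau/\sigma_j$. In all other cases, let $Y=0$. Their risks satisfy $R^\pm(0)=1$ and $R^-(w)=R^+(-w)$.

Let $t:=(2\varepsilon)^{1/p}$, so that $t^{p-1}=\tau^{1/p}/4$ and $t\le1\le b$. Then
$$R^+(tu_j)\le t^p+\tau(b-t/2)^p\le t^p+1-t\tau^{1/p}/2=1-2\varepsilon.$$
Both minimal risks are therefore at most $1-2\varepsilon$. On the other hand, convexity gives $R^+(w)+R^-(w)\ge2$ for every $w$. So every output violates the inequality in (1) under at least one of the two laws.

Run the procedure with all answers equal to zero, and let $n_j$ be the number of its queries in $A_j$. Given its internal randomness, the same run occurs under either $P^\pm$ with probability $(1-\tau/\sigma_j)^{n_j}$. Adding the two failure probabilities and using Jensen's inequality,
$$2\delta\ge\mathrm E(1-\tau/\sigma_j)^{n_j}\ge\exp(-2\tau\,\mathrm E[n_j]/\sigma_j).$$
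Hence $\mathrm E[n_j]\ge\sigma_j\log(1/(2\delta))/(2\tau)$. The all-zero run does not depend on $j$, so we may sum over the selected indices. This gives $n\ge S_p\log(1/(2\delta))/(4\tau)$, which proves the claim. ∎

### B.2 Proof of part 2

Let $\zeta$ be standard Gaussian, and define $\psi(t):=\mathrm E|t+\zeta|^p-\mathrm E|\zeta|^p$. This function is even and convex, and (11) gives $\psi(t)\ge ct^2$ for $|t|\le1$.

Assume $M_P=I$, and define the probability measure $d\pi:=d^{-1}|x|^p\,dP_X$. Draw $\theta\sim N(0,I)$, and answer a query at $x$ with $\langle\theta,x\rangle+|x|\zeta$, using a fresh $\zeta$ each time. Then $w_p^*=\theta$ and $R_p^*=d\,\mathrm E|\zeta|^p\le d$. The excess risk of $\theta+v$ is
$$F(v):=d\int\psi(\langle v,\tilde x\rangle)\,d\pi.$$

Even for adaptive queries, the posterior of $\theta$ is Gaussian with precision $\Gamma=I+\sum_{i:x_i\ne0}\tilde x_i\tilde x_i^T$. The sublevel sets of $F$ are convex and symmetric. By Anderson's inequality, the posterior probability of success is therefore at most $\mathrm P(F(V)\le\varepsilon d)$, where $V\sim N(0,\Gamma^{-1})$.

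Put $h:=1+n/d$ and $t:=1/(4\sqrt h)$. By (9), $\int\tilde x^T\Gamma\tilde x\,d\pi=\operatorname{Tr}(\Gamma)/d\le h$. The variance of $\langle V,\tilde x\rangle$ is at least $1/(\tilde x^T\Gamma\tilde x)$, so
$$\int\mathrm P\big(|\langle V,\tilde x\rangle|\le t\big)\,d\pi\le t\int(\tilde x^T\Gamma\tilde x)^{1/2}d\pi\le\frac14.$$
By Markov's inequality, with probability at least $1/2$, the set where $|\langle V,\tilde x\rangle|>t$ has $\pi$-measure at least $1/2$. In that case $F(V)\ge d\psi(t)/2\ge cd/h$. Since $\delta<1/2$, (1) forces $\varepsilon\ge c/h$. Thus $n\ge d(c/\varepsilon-1)$, which proves the claim for small enough $\varepsilon$. ∎

### B.3 Proof of part 3

The law of the queries does not depend on the labels. Hence some basis vector, say the $j$-th, is queried at most $n/d$ times in expectation. Let $Y=\pm t+\zeta$ at this vector and $Y=0$ elsewhere, where $t=C\sqrt\varepsilon\le1$ is chosen so that $\psi(t)>\varepsilon$.

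Under either law $R_p^*\le1/d$, and the excess risk of $w$ is at least $\psi(w_j\mp t)/d$. A successful output therefore identifies the sign. The Kullback–Leibler divergence between the two laws of the observations is at most $2t^2n/d$. The Bretagnolle–Huber inequality gives $2\delta\ge\frac12\exp(-2t^2n/d)$. Hence $n\ge d\log(1/(4\delta))/(2t^2)$, which proves the claim. ∎
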